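# Taming a Chaotic Dripping Faucet with an Arbitrarily Weak Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the forced mass-spring model of a dripping faucet, in which simulations have found entrainment above a finite forcing amplitude. We prove that this threshold vanishes when the waveform and period may be chosen. If the unforced model drips transversally and has a single chaotic attractor, a smooth periodic force of arbitrarily small amplitude draws all but an arbitrarily small fraction of the initial states to one stable periodic motion. With a force of arbitrarily small power, this motion can be any prescribed unstable cycle of the attractor. We also obtain the saddle node and Hopf amplitudes for sinusoidal forcing in closed form.

---

Chaotic motion can be made periodic either with or without observing the system. The *feedback* method of Ott, Grebogi, and Yorke [1] stabilizes a chosen unstable cycle by very small perturbations, but it needs measurements. *Nonfeedback* control, or taming chaos [2,3], uses a signal fixed in advance and comes with fewer guarantees. Loskutov and coworkers [4] showed analytically that periodic parameter modulation can create stable cycles in certain chaotic systems. Mettin and Kurz [5] and Mettin [6] reduced the required force by numerical optimization, and Ref. [6] points out the lack of a theory for open-loop stabilization of unstable cycles and for the resulting basins. Waveforms for global entrainment have been designed for oscillators that already have a stable limit cycle [7].

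For the dripping faucet, Kiyono and Fuchikami refined Shaw's mass-spring model [8,9] and forced it sinusoidally [10,11]. In their simulations a period-one (P1) orbit appears at amplitude $A=0.9347$ and is stabilized by a Hopf bifurcation at $A\approx0.936$. It replaces the chaotic attractor only at $A=0.963$, after a homoclinic bifurcation and a crisis.

In this Letter, we prove that for general waveforms the infimum of the amplitude needed for taming is zero, even when the basin must contain a fraction $1-\delta$ of the initial states. We also give a necessary and sufficient condition for a prescribed unstable cycle to be selected in this way with arbitrarily small power. To our knowledge, neither statement has been established before. No simulation is used.

The position $z$ and mass $\mu$ of the forming drop obey

$$
\frac{d}{dt}\left(\mu\frac{dz}{dt}\right)=-k(\mu)z-\gamma\frac{dz}{dt}+\mu g+f(t),\qquad \frac{d\mu}{dt}=Q>0. \tag{1}
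$$

When $z$ reaches $z_{\rm crit}$ with total mass $M$, the drop breaks off and the state is reset to

$$
z=z_0<z_{\rm crit},\qquad \dot z=0,\qquad \mu=BM+C,\qquad 0<B<1. \tag{2}
$$

We assume that $k$ is continuous and $Q\ne\gamma$. The tamed faucet of Ref. [10] has $Q\approx0.303$, $\gamma=0.05$ and, up to rounding, $k=\max(52.5-11.4\mu,0)$. All forces $f$ are smooth.

A breakup is recorded as $\mathbf x=(t,m)$, where $m$ is the remnant mass. We call the motion from one breakup to the next a *stroke*, and write $\mathbf M_f$ for the Poincaré map between them. Without forcing, the next remnant mass is a function $\varphi(m)$. Our standing assumption is the following.

**(R)** There is a finite union $J$ of compact intervals of positive masses such that every unforced stroke starting with $m\in J$ first reaches $z_{\rm crit}$ with positive velocity, sheds a drop of positive mass, and has $\varphi(m)\in\operatorname{int}J$.

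We measure forces by

$$
\|f\|_\infty=\sup_t|f(t)|,\qquad \|f\|_p=\sup_t\Big(\int_t^{t+1}|f|^p\,ds\Big)^{1/p}.
$$

Thus $\|f\|_1\le\|f\|_p$, and $\|f\|_2^2$ bounds the power of the signal in every unit time window.

Over a bounded time, a force changes $z$ and $\dot z$ by $O(\|f\|_1)$, uniformly on $J$. By (R) and compactness, the following therefore holds when $\|f\|_1$ is below a constant of the model, in which case we call $f$ *weak*. Each stroke ends transversally, at the unique crossing near the unforced one. Its duration is bounded below, and bounded above by a constant $T_+$. It leaves the mass $\varphi(m)+O(\|f\|_1)\in\operatorname{int}J$. Finally, $\mathbf M_f$ is $C^1$ in $\mathbf x$ and in any parameters on which $f$ depends smoothly.

The Jacobian of $\mathbf M_f$ can be found exactly. Consider a stroke from $(t_0,m)$ that ends at time $t_1$ with mass $M$ and velocity $V>0$. Put $\psi=t_0-m/Q$, so that $\mu(s)=Q(s-\psi)$. Define the *kernel* $h$ of the stroke by

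$$
(\mu h')'-\gamma h'+k(\mu)h=0,\qquad h(t_1)=0,\qquad h'(t_1)=-1/M. \tag{3}
$$

Multiplying Eq. (1) by $h$ and integrating by parts gives

$$
z(t_1)=Z+\int_{t_0}^{t_1}hf\,ds,\qquad Z=\int_{t_0}^{t_1}h\mu g\,ds+z_0\,[\gamma h-\mu h']_{s=t_0}. \tag{4}
$$

As a function of $\mu$, the kernel depends only on $M$. Regard $z(t_1)$ as a function of $(M,m,\psi)$. Using Eq. (3), its three partial derivatives are

$$
\frac VQ,\qquad -\frac{G\,[F+f(t_0)]}{Q},\qquad S\equiv\int_{t_0}^{t_1}hf'\,ds,
$$

where $G=h(t_0)$ and $F=mg-k(m)z_0$. The reset adds $[(1-B)M-C]/Q$ to $\psi$. Put $\beta=B/(1-B)$. Implicit differentiation of $z(t_1)=z_{\rm crit}$ then gives the Jacobian in the coordinates $(\psi,\,m/(\beta Q))$:

$$
\mathbf D=\begin{pmatrix}1-\kappa&d\\-\kappa&d\end{pmatrix},\qquad
d=\frac{BG\,[F+f(t_0)]}{V},\qquad \kappa=\frac{(1-B)S}{V}. \tag{5}
$$

Note that $\det\mathbf D=d$. For an unforced stroke, $\kappa=0$ and $d=\varphi'(m)$.

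We first apply Eq. (5) to a sinusoid of amplitude $A$ and period $\tau=2\pi/\omega$. A P1 orbit with dripping interval $N\tau$ has $m=(BQN\tau+C)/(1-B)$ [10]. Hence $h$ and $Z$ are independent of the amplitude and phase. Measure $s$ from the breakup, and suppose that $W=\int_0^{N\tau}he^{i\omega s}ds\neq0$. Write

$$
f(s)=\operatorname{Im}\big[(Y+iX)e^{i\omega s}|W|/W\big],\qquad A^2=X^2+Y^2.
$$

Equation (4) fixes $X=(z_{\rm crit}-Z)/|W|$, and $S=\omega|W|Y$. The P1 orbits are thus given by $Y=\pm\sqrt{A^2-X^2}$, provided that they first reach $z_{\rm crit}$ at $s=N\tau$ with $V>0$. By linearity, $V=V_0+V_1Y$ and $Vd=\Gamma_0+\Gamma_1Y$, with coefficients independent of $Y$.

The multipliers $r$ solve $(r-1)(r-d)+\kappa r=0$. They lie inside the unit circle exactly when

$$
\kappa>0,\qquad d<1,\qquad \kappa<2(1+d).
$$

After multiplication by $V$, these inequalities are linear in $Y$. If $\Gamma_0>V_0>0$, the two orbits are born as a saddle ($Y<0$) and a source ($Y>0$), as seen in Ref. [10]. The saddle node and Hopf amplitudes are

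$$
A_{\rm SN}=\frac{|z_{\rm crit}-Z|}{|W|},\qquad
A_{\rm H}=\sqrt{A_{\rm SN}^2+Y_{\rm H}^2},\qquad
Y_{\rm H}=\frac{\Gamma_0-V_0}{V_1-\Gamma_1}. \tag{6}
$$

The Hopf formula applies when $Y_{\rm H}>0$ and the orbit exists there with $\kappa<4$.

We now allow general waveforms. An *$\eta$-chain* is a finite sequence in $J$ with $|m_{n+1}-\varphi(m_n)|<\eta$. A point is *accessible* if, for every $\eta>0$, it can be reached by an $\eta$-chain from every point of $J$. A cycle of $\varphi$ is accessible if its points are. A *fold* is a point $m_*$ with $\varphi'(m_*)=0$. For a force of period $\tau$, initial states are points $(\theta,m)$ of the Poincaré section $[0,1)\times J$, with $\theta=t/\tau$ modulo 1.

**Theorem 1.** *Suppose that $\varphi$ has an accessible cycle and an accessible fold. Let $\varepsilon,\delta\in(0,1)$, and let $\nu$ be any probability measure on the section. Then there is a smooth periodic force with $\|f\|_\infty<\varepsilon$ under which an exponentially stable periodic motion, with the period of the force, has a basin of $\nu$-measure greater than $1-\delta$. For fixed $\varepsilon$, the period is $O(1+\ln(1/\delta))$, uniformly in $\nu$.*

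**Theorem 2.** *Let an unstable cycle of $\varphi$, with multiplier of modulus greater than 1, be given, and let $1\le p<\infty$. If the cycle is accessible, the conclusion of Theorem 1 holds with $\|f\|_p<\varepsilon$ in place of $\|f\|_\infty<\varepsilon$, and the stable motion has exactly the dripping intervals and masses of the cycle. Conversely, if this holds for all $\varepsilon,\delta,\nu$, the cycle is accessible.*

These hypotheses hold for a single chaotic attractor of the usual kind. By this we mean a finite union $\Lambda$ of compact intervals, permuted by $\varphi$, which contains a dense orbit and attracts a dense subset of $J$. Every point of $\Lambda$ is then accessible: one jumps onto an orbit attracted to $\Lambda$, then onto the dense orbit, and then onto the point. The set $\Lambda$ contains a cycle, because an iterate of $\varphi$ maps an interval into itself. It also contains a fold. Otherwise an iterate would be increasing on each interval, and no orbit could be dense.

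The proof has three parts. We construct a waveform that holds motions near the cycle, then waveforms that bring other motions there without disturbing the cycle, and finally a periodic sequence of both.

Several ingredients have precedents. Creating stable cycles through a critical point is the idea of the work on maps in Ref. [4]. A prescribed signal evaluated at a reset is known to act like feedback in juggling and legged locomotion [12], and periodic gains are known to allow pole placement [13]. Steering along chains belongs to targeting and control theory [14]. Passing from two-point contraction to global synchronization parallels the theory of random dynamical systems [15]. The main additional step is Lemma 2, which shows that one common force can move one dripping motion while leaving the breakups of another fixed.

Let $\bar m_0$ be a point of the cycle. The *reference motion* is the unforced periodic motion through $\bar{\mathbf x}=(0,\bar m_0)$, and its breakups are $(\bar t_n,\bar m_n)$. We call a force *silent* if $\int\bar h_nf\,ds=0$ over every reference stroke, where $\bar h_n$ is the kernel of that stroke. By Eq. (4), a weak silent force changes none of the reference breakups.

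A *holding block* is a force $H$ with compact support in $(0,P)$, where $P$ is a multiple of the reference period, that has two properties. First, the motion from $\bar{\mathbf x}$ has a breakup at $(P,\bar m_0)$. Second, the corresponding local return map $\mathbf R$, with time shifted back by $P$, has a Jacobian of spectral radius less than 1 at $\bar{\mathbf x}$.

**Lemma 1.** *(a) Under the hypotheses of Theorem 1, there are holding blocks with arbitrarily small $\|H\|_\infty$. (b) For any unstable cycle, with a suitable choice of $\bar m_0$, there are silent holding blocks with fixed $P$ and arbitrarily small $\|H\|_p$, $p<\infty$.*

*Proof.* (a) Consider one stroke starting with $m\in J$. Prescribe the next remnant mass within $\eta$ of $\varphi(m)$, and prescribe a value $S$ with $|S|<\eta$. This fixes $M$ and $h$. For a force compactly supported inside the stroke, the requirements are

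$$
\int hf\,ds=z_{\rm crit}-Z=O(\eta),\qquad \int h'f\,ds=-S.
$$

The functions $h$ and $h'$ are linearly independent, since $h(t_1)=0\ne h'(t_1)$. Two suitable test functions therefore give an invertible linear system, which stays invertible for nearby $(m,M)$. By compactness of $J$, there is a solution with $\|f\|_\infty=O(\eta)$ uniformly. So every $\eta$-chain can be followed exactly, with any prescribed values $|S|<\eta$.

Take an $\eta$-chain from $\bar m_0$ to the fold $m_*$, one exact step to $\varphi(m_*)$, and an $\eta$-chain back to $\bar m_0$. Append further turns around the cycle. Displacing one remnant mass in these turns by a small amount $\alpha$, with its neighbors fixed, increases the elapsed time by $(\alpha/B-\alpha)/Q$. Enough such displacements make the total time $P$ a multiple of the reference period.

Leave the stroke that starts at $m_*$ unforced. In the stroke that ends at $m_*$, choose $S>0$ so small that $0<\kappa<1$. In all other strokes take $S=0$.

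By Eq. (5), every stroke with $\kappa=0$ fixes the vector $\mathbf e=(1,0)^{\mathsf T}$, and the stroke from $m_*$ is the projection onto the first coordinate. The product of all the Jacobians therefore has its range along $\mathbf e$ and sends $\mathbf e$ to $(1-\kappa)\mathbf e$. Its eigenvalues are $0$ and $1-\kappa$.

(b) Let $\lambda_n=\varphi'(\bar m_n)=BG_nF_n/V_n$. None of these vanishes, so $G_n\neq0$ and $F_n\ne0$. Label the cycle so that $|\lambda_1|>1$, and let $P$ cover at least four strokes. Take a smooth $\chi\ge0$ supported in $[-1,1]$ with $\chi(0)=1$. For $n=1,2,3$, apply the pulse

$$
a_n\big[\chi(s/w)-c_n^-\chi(s/w+2)-c_n^+\chi(s/w-2)\big],\qquad s=t-\bar t_n. \tag{7}
$$

Choose $c_n^\pm$ so that each half of the pulse is orthogonal to the kernel of the stroke in which it lies. That kernel tends to $G_n\neq0$ just after $\bar t_n$, and is asymptotic to a positive multiple of $|s|$ just before. Hence $c_n^\pm$ remain bounded as $w\to0$. The resulting force $H$ is silent, with $H(\bar t_n)=a_n$ and $\|H\|_p=O(w^{1/p})$.

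In the stroke starting at $\bar t_n$, the final velocity changes by $O(w)$, and integration by parts gives $S=-G_na_n+O(w)$. With $b_n=\lambda_na_n/F_n$, Eq. (5) becomes

$$
d=\lambda_n+b_n+O(w),\qquad \kappa=-b_n/\beta+O(w).
$$

Choose

$$
a_1=-F_1,\qquad
a_2=\frac{F_2B(\lambda_1+\lambda_1\lambda_2-\beta)}{\lambda_2(B-\lambda_1)},\qquad
a_3=-F_3. \tag{8}
$$

In the limit $w\to0$, the matrices $\mathbf D_1$ and $\mathbf D_3$ have zero second column. The range of $\mathbf D_1$ is spanned by $(\beta-\lambda_1,-\lambda_1)^{\mathsf T}$. The first component of the image of this vector under $\mathbf D_2$ is

$$
\beta-\lambda_1-\lambda_1\lambda_2+b_2(1-\lambda_1/B)=0,
$$

so $\mathbf D_3$ annihilates that image. Thus $\mathbf D_3\mathbf D_2\mathbf D_1=O(w)$. The other factors are bounded, and the Jacobian of $\mathbf R$ is $O(w)$. ∎

For a P1 cycle with interval $T$, Eq. (8) gives $a_3=a_1$. Alternating pulses $a_1,a_2$ then form an explicit force of period $2T$ for which $(\mathbf D_2\mathbf D_1)^2=O(w)$. It stabilizes any unstable P1 cycle locally, with multipliers $O(\sqrt w)$.

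We next show that silent forces can steer other motions.

**Lemma 2.** *Let the unforced motion from $\mathbf x$ have successive breakup times $t_0<t_1<t_2$, with $t_0$ the time of $\mathbf x$. Suppose that it shares no breakup $(t,m)$ with the reference motion. For every $\varepsilon>0$, each point in some neighborhood of $\mathbf M_0^2(\mathbf x)$ is reached from $\mathbf x$ in two strokes by a silent force with $\|f\|_\infty<\varepsilon$, compactly supported within these two strokes.*

*Proof.* Let $h_1,h_2$ be the kernels of the two unforced strokes, and let $I_i(f)=\int h_if\,ds$ over stroke $i$. Cut $(t_0,t_2)$ into open pieces at the breakup times of both motions. There are at least two pieces. We claim that $(I_1,I_2)$ maps the silent forces compactly supported in the union of the pieces onto $\mathbb R^2$.

If not, a nontrivial combination of $I_1$ and $I_2$ equals a combination of the finitely many functionals that define silence. Thus there are constants $(c_1,c_2)\ne(0,0)$ and $\bar c_n$ such that on every piece

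$$
c_ih_i=\bar c_n\bar h_n\equiv u, \tag{9}
$$

where $i$ and $n$ label the strokes containing that piece.

Take a piece on which $u\not\equiv0$. One of the two strokes ends at its right endpoint, so $u=0$ and $u'\ne0$ there. The function $u$ solves the differential equation (3) for both masses $\mu$ and $\bar\mu$. At that endpoint, therefore,

$$
\mu u''=(\gamma-Q)u'=\bar\mu u''.
$$

Since $Q\ne\gamma$, we get $\mu=\bar\mu$. Both masses grow at the rate $Q$, so they are equal on the whole of any piece where $u\not\equiv0$.

Now consider a neighboring piece. Suppose that both motions break up at the common endpoint. The reset (2) is one-to-one in the mass, so the motions share that breakup, contrary to assumption.

Suppose instead that only one breaks up. Then the masses differ on the neighboring piece, so $u\equiv0$ there. The stroke of the other motion covers both pieces, and its kernel cannot vanish on an interval. Its coefficient in Eq. (9) is thus zero, and $u\equiv0$ on the original piece as well. This contradiction proves the claim.

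Choose silent forces $f_1,f_2$ of this kind with $I_i(f_j)=\delta_{ij}$, and apply $\alpha_1f_1+\alpha_2f_2$. Let $M_1,M_2$ be the total masses at the two breakups. At $\alpha=0$, the matrix $\partial M_i/\partial\alpha_j$ is triangular, with nonzero diagonal entries $-Q/V_i$. The second breakup is

$$
\Big(t_0+\frac{(1-B)M_1+M_2-C-m}{Q},\ BM_2+C\Big),
$$

which is an invertible affine function of $(M_1,M_2)$. The inverse function theorem completes the proof. ∎

**Lemma 3.** *Let the cycle be accessible, and let $P$ be a multiple of its period. Let $\varepsilon,\sigma>0$, with $\varepsilon$ small, and let $U$ be an open neighborhood of $\bar{\mathbf x}$ contained in $|t|<\sigma$. For every $\mathbf x=(t,m)\in\mathbb R\times J$ there are an integer $j$ with $jP-\sigma>t$ and a silent force with $\|f\|_\infty<\varepsilon$, compactly supported in $(t,jP-\sigma)$, under which the motion from $\mathbf x$ has a breakup in $U+(jP,0)$.*

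*Proof.* Let $E$ be the set of points for which the statement fails. A force that works for one point works for nearby points, so $E$ is closed. It is also invariant under time shifts by $P$. We regard it as a compact subset of $(\mathbb R/P\mathbb Z)\times J$.

Any point whose unforced motion shares a breakup with the reference lies outside $E$, as $f=0$ shows. Hence Lemma 2 applies to each $\mathbf x\in E$. All points reached in that lemma lie in $E$. Otherwise we could add two silent forces with disjoint supports and obtain one that works for $\mathbf x$. Thus

$$
\mathbf M_0^2(E)\subset\operatorname{int}E. \tag{10}
$$

By compactness, $E$ contains a neighborhood of $\mathbf M_0^2(E)$ of some fixed radius. By uniform continuity, there is then an $\eta>0$ with the following property. Any sequence that starts in $E$ and follows $\mathbf M_0$ with errors less than $\eta$ in each coordinate lies in $E$ at all even steps.

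Suppose that $E$ contains a point $(t,m)$. Follow an $\eta$-chain from $m$ to $\bar m_0$, advancing time by the unforced stroke durations. Then go around the cycle, using time errors less than $\eta$, until the time agrees with the reference modulo $P$. Take one more exact step if needed to make the number of steps even. This places a reference breakup in $E$, which is impossible. So $E$ is empty. ∎

*Proof of Theorems 1 and 2.* Take a sufficiently small holding block $H$ from Lemma 1(a) or 1(b), respectively. Choose $\sigma>0$ with $\operatorname{supp}H\subset(\sigma,P-\sigma)$. In a suitable norm, $\mathbf R$ contracts an open ball $U$ centered at $\bar{\mathbf x}$ by a factor $\rho<1$. We take $U$ inside $|t|<\sigma$, so that successive blocks act on it as iterates of $\mathbf R$.

Apply Lemma 3, with amplitude bound $\varepsilon/2$, to every point of the compact set $[0,T_+]\times J$. We obtain a finite relatively open cover $O_1,\dots,O_K$, silent forces $f_i$ and integers $j_i$. Each $f_i$ is compactly supported in $(0,j_iP-\sigma)$, starts later than every breakup in $O_i$, and takes $O_i$ into $U+(j_iP,0)$.

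Because $f_i$ is silent, it takes $\bar{\mathbf x}$ to $\bar{\mathbf x}+(j_iP,0)$. Choose a ball $U'\subset U$ centered at $\bar{\mathbf x}$ that each $f_i$ takes into $U+(j_iP,0)$. We may assume that these $K$ maps have a common Lipschitz constant $c$ on $U'$.

A *stage of type $i$* consists of $f_i$ on $[0,j_iP]$ followed by $L-j_i$ copies of $H$. Choose $L$ so large that, for all $i$,

$$
c\rho^{L-j_i}\le\tfrac12,\qquad \mathbf R^{L-j_i}(U)\subset U'.
$$

All stages have length $\ell=LP$. After time is shifted back by $\ell$, every stage fixes $\bar{\mathbf x}$ and contracts $U'$ by a factor of at least 2. A stage of type $i$ also takes $O_i$ into $U'$.

Call a motion *caught* once it has a breakup in $U'$, with time measured from a stage boundary. Whatever stages follow, a caught motion stays caught and converges exponentially to the motion through $\bar{\mathbf x}$.

Consider any motion that began before a given stage. Suppose for a moment that the force is switched off when this stage starts. The first breakup at or after that time lies in $[0,T_+]\times J$, and hence in some $O_i$. This index can be chosen from the earlier history alone. If the stage has type $i$, its force begins after that breakup, and the motion is caught at the end of the stage.

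Now draw $n$ stage types independently and uniformly, and repeat the resulting sequence with period $\tau=n\ell$. An initial state $(\theta,m)$ lies in a stage whose position is determined by $\theta$. The types of the following $n-1$ stages are independent of each other and of the type of that stage. Therefore

$$
\operatorname{Prob}\{(\theta,m)\text{ is never caught}\}\le(1-1/K)^{n-1}. \tag{11}
$$

For each sequence, the set of initial states that are eventually caught is open, and hence measurable. Integrate Eq. (11) over $\nu$ and take $n=\lceil K\ln(1/\delta)\rceil+2$. Then at least one fixed sequence catches a set of measure greater than $1-\delta$.

This sequence defines the required force. It is smooth, and it satisfies the stated norm bound if $H$ was chosen small enough. The motion through $\bar{\mathbf x}$ has period $\tau$, and its multipliers have modulus at most $2^{-n}$. The numbers $K$ and $\ell$ do not depend on $\delta$ or $\nu$, which gives the bound on the period. In Theorem 2 the whole force is silent, so the stable motion has exactly the reference breakups.

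For the converse in Theorem 2, let $\nu$ be a point mass with any $m\in J$. The remnant masses converge to the cycle and form an $O(\varepsilon)$-chain. Letting $\varepsilon\to0$ shows that the cycle is accessible. ∎

Two features of the theorems cannot be removed. First, Theorem 2 fails for $p=\infty$. Suppose that a weak periodic force stabilizes a cycle of $q$ strokes with multiplier $\lambda$, $|\lambda|>1$, leaving its breakups unchanged. The product of the determinants over one period then has modulus at most 1. By Eq. (5), each determinant is $\lambda_n[1+f(\bar t_n)/F_n][1+O(\|f\|_1)]$. Hence

$$
\|f\|_\infty\ge\big(1-|\lambda|^{-1/q}\big)\min_n|F_n|-O(\|f\|_1). \tag{12}
$$

Second, if $\varphi$ has two distinct unstable cycles, no sufficiently weak force attracts *every* initial state to one periodic motion. To see this, take a small interval $\Delta$ centered at a point of an unstable cycle of $q$ strokes. The map $\varphi^q$ sends its endpoints outside $\Delta$, on opposite sides. The same is true under any sufficiently weak force, at every starting time. The intermediate value theorem then gives nested compact intervals of initial masses that remain in $\Delta$ after $q,2q,\dots$ strokes. A point in their intersection stays near the cycle forever. The two cycles thus give two motions whose remnant masses remain in disjoint closed sets.

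The results have the following limits. They concern the model (1), (2), and not the fluid equations. We have not proved assumption (R) or accessibility for the particular parameter values of Ref. [10], where the evidence for chaos is numerical. The waveform depends on the model parameters, and we give no bound on its period as $\varepsilon\to0$. The pulses in Theorem 2 are tall ($|F|\approx74$ at $m=1.3$ for those parameters) and rely on the reset being instantaneous, whereas Theorem 1 uses no such pulses. Whether the exceptional set can be given zero area remains open.

In conclusion, a mass-spring faucet that satisfies (R) and has a single chaotic attractor can be tamed without feedback at any positive amplitude, with a basin of measure as close to 1 as desired. The finite threshold found by Kiyono and Fuchikami is therefore, under these hypotheses, a property of their waveform and period. If the force need only have small power, one can also choose the final motion among the unstable cycles of the attractor, as in feedback control, without measuring the state of the drop.
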